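\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\bba}{\mathbb{A}}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbf}{\mathbb{F}}
\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\bbt}{\mathbb{T}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\rd}{\operatorname{rd}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Gal}{\operatorname{Gal}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{notation}{Notation}

\begin{document}
\title[Discriminants of primitive extensions]{Discriminants of Primitive Extensions:\\ An Arithmetic Genus Zero Theorem}
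\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K=\bbq(\alpha)$ have degree $n$, and let $M$ be the Mahler measure of $\alpha$. The discriminant of $K$ is at most $n^nM^{2n-2}$ in absolute value, and Chebyshev radical extensions show that an exponent linear in $n$ can occur with a solvable Galois group. We prove that if $n$ is large and $K$ has no intermediate fields, then the exponent drops to $n^{1-c}$, with $c>0$ absolute, unless $K$ belongs to one of five families. Three come from alternating groups, one from elliptic curves, and the last consists of Chebyshev radical extensions. None can be omitted. The bound holds over any number field and controls the root discriminant of the Galois closure. It is a number field counterpart of the classification of monodromy groups of indecomposable rational functions.
\end{abstract}

\maketitle

\section{Introduction}

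Let $K=\bbq(\alpha)$ be a number field of degree $n$, and let $f\in\bbz[x]$ be the minimal polynomial of $\alpha$. If $f$ is monic, its discriminant factors as
\begin{equation}\label{eq:index}
D(f)=\ind(f)^2\,\Delta(K),\qquad \ind(f)=[\mathcal O_K:\bbz[\alpha]],
\end{equation}
and one would like to know how $D(f)$ is shared between the two factors. For any $f$, monic or not, Mahler \cite{Mahler} bounds the total in terms of the Mahler measure $M(\alpha)$:
\begin{equation}\label{eq:mahler}
|\Delta(K)|\le |D(f)|\le n^nM(\alpha)^{2n-2}.
\end{equation}
A positive proportion of the monic polynomials of degree $n$ have index $1$ \cite{BSW}, and almost all of these have Galois group $S_n$. Gassert \cite{Gassert} found the same behavior with a solvable group. Let $\ell$ be an odd prime and let $T_\ell$ be the Chebyshev polynomial, so that $T_\ell(z+z^{-1})=z^\ell+z^{-\ell}$. He showed that $T_\ell(x)-t$ has index $1$ for a positive proportion of integers $t$. For these, $|\Delta(K)|$ has order of magnitude $M(\alpha)^{\ell-1}$.

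This paper determines which other fields can have so large a discriminant. We treat primitive extensions, since every finite extension is a tower of them.

\begin{notation}
An extension $K/k$ of degree $n>1$ is \emph{primitive} if it has no intermediate fields. We write $L$ for its Galois closure and $G=\Gal(L/k)$, a primitive permutation group of degree $n$. If $k$ is a number field, $\rd(K/k)$ is the $[K:\bbq]$-th root of the absolute norm of the relative discriminant. We write $H(\alpha)=M(\alpha)^{1/[\bbq(\alpha):\bbq]}$ for the absolute Weil height.
\end{notation}

\begin{defn}\label{def:exc}
A primitive extension $K/k$ of degree $n$ is \emph{exceptional} if one of the following holds.
\begin{enumerate}
\item $G$ is $A_n$ or $S_n$.
\item $n=m(m-1)/2$, and $G$ is $A_m$ or $S_m$ acting on unordered pairs.
\item $n=m^2$, and $A_m^2\le G\le S_m\wr S_2$ in the product action.
\item $n=\ell$ is prime, and $K$ is a \emph{Chebyshev radical extension}: $K=k(\theta)$ with $T_\ell(\theta)\in k$.
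\item $n$ is a prime or the square of a prime, and $K$ is of \emph{Latt\`es type}: $\operatorname{Spec}K$ is the fiber, over a $k$-point, of a morphism of smooth projective geometrically irreducible curves over $k$ whose geometric Galois closure has genus one.
\end{enumerate}
\end{defn}

\begin{thm}\label{th:main}
There are absolute constants $c>0$ and $n_0$ with the following property. Let $k$ be a number field, and let $K=k(\alpha)$ be a primitive extension of degree $n\ge n_0$ which is not exceptional. Then
\[
\rd(K/k)\le\rd(L/k)\le |G|\cdot H(\alpha)^{n^{1-c}}.
\]
In particular, if $k=\bbq$, then $|\Delta(K)|\le |G|^nM(\alpha)^{n^{1-c}}$.
\end{thm}

Each of the five families contains counterexamples to this inequality (Example \ref{ex:genus0}). Outside them, a discriminant $D(f)$ of typical size goes almost entirely into the index in \eqref{eq:index}, and the product of all ramified primes is at most $|G|^2M(\alpha)^{2/n^c}$. Our constant $c$ is very small, and we have not tried to optimize it. The proof uses the classification of finite simple groups, through the results quoted in section \ref{sec:groups}.

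Silverman \cite{Silverman} extended \eqref{eq:mahler} to relative extensions, and Ruppert \cite{Ruppert} observed that its exponent is sharp. Jha and Thangadurai \cite[Theorem D]{JT} have recently given a variant for small heights, still with an exponent at least linear in the degree. Better exponents are known for particular families of fields \cite{VW}. The opposite problem, of finding a small generator, is treated in \cite{BV}. We know of no earlier bound with exponent $o(n)$ for all primitive fields outside an explicit list, even among solvable fields.

The geometric model for Theorem \ref{th:main} is the genus zero problem of Guralnick and Thompson \cite{GT}. Their conjecture on composition factors of monodromy groups was settled by Frohardt and Magaard \cite{FM}, and Neftin and Zieve \cite{NZ} completed the classification of indecomposable rational functions of large degree. Definition \ref{def:exc} is the arithmetic form of their list. Fibers of a fixed rational function are very special fields of large discriminant. An arbitrary such field comes with no curve, and most of our work goes into constructing one.

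In section \ref{sec:prelim} we collect some geometric lemmas. In section \ref{sec:span} we reduce Theorem \ref{th:main} to an algebraic statement, valid over any field of characteristic zero: $L$ is spanned by monomials of low degree in the conjugates of $\alpha$ (Theorem \ref{th:span}). In section \ref{sec:groups}, a Sylvester--Gallai theorem shows that the low degree relations among the conjugates define a variety of bounded dimension. If Theorem \ref{th:span} does not follow at once, then $G$ acts birationally on such a variety (section \ref{sec:variety}), which must be a curve of genus at most one (section \ref{sec:curve}). This gives families (4) and (5). The largest primitive groups need a separate argument, given in section \ref{sec:alt}. Section \ref{sec:index} contains consequences for the index, and examples.

Two ideas are borrowed. That a finite set with poor interpolation properties lies on a variety of low degree goes back to Castelnuovo, and we use estimates of the kind proved by Chardin and Philippon \cite{Chardin,CP}. Passing along a chain of varieties until the dimension repeats is a standard device in zero estimates \cite{Philippon}.

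\section{Preliminaries: Interpolation and surfaces}\label{sec:prelim}

From here through section \ref{sec:alt}, $k$ is any field of characteristic zero unless we say otherwise. The first two lemmas are essentially known (see \cite{CP}). We include proofs of the forms we need.

\begin{lem}\label{lem:interp}
Let $z$ be an isolated common zero of $f_1,\dots,f_s\in\kbar[X_1,\dots,X_s]$. There is a polynomial $P$ with $P(z)\ne0$ which vanishes at every other common zero and satisfies
\[
\deg P\le\sum_l\deg f_l,\qquad \deg_{X_i}P\le\sum_l\deg_{X_i}f_l\quad(1\le i\le s).
\]
Consequently, the isolated zeros of any family of polynomials of degree at most $a$ in $s$ variables impose independent conditions on polynomials of degree at most $sa$.
\end{lem}

\begin{proof}
Using divided differences, write $f_l(Y)-f_l(X)=\sum_i b_{li}(X,Y)(Y_i-X_i)$, and put $\beta(X,Y)=\det(b_{li})$. As a polynomial in $X$, $\beta$ satisfies the stated degree bounds. Let $Q$ be the local ring of $\kbar[Y]/(f_1,\dots,f_s)$ at $z$. If $z'$ is a common zero, Cramer's rule gives $(Y_i-z_i')\beta(z',Y)=0$ in $Q$ for all $i$. Thus $\beta(z',Y)=0$ in $Q$ when $z'\ne z$. On the other hand, $\beta(z,Y)$ generates the socle of the Artinian complete intersection $Q$ \cite[Corollary 2.3.10]{BH}, so it is nonzero. Choose a linear form $\tau\colon Q\to\kbar$ which does not kill it, and let $P(X)=\tau(\beta(X,Y))$.

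For the last statement, note that the isolated zeros of the family remain isolated zeros of $s$ general linear combinations of its members.
\end{proof}

\begin{notation}
If $Y\subset\bba^s_k$ is reduced and of pure dimension, $\deg Y$ is the degree of its projective closure. We write $h_Y(A)$ for the dimension of the space of functions on $Y$ given by polynomials of degree at most $A$. Neither number changes when $k$ is extended.
\end{notation}

\begin{lem}\label{lem:hilbert}
Let $Y\subset\bba_k^s$ be reduced, of pure dimension $j\ge1$ and degree $D$. Suppose that $Y$ is a union of irreducible components of the zero set of some polynomials of degree at most $a$, where $a\ge1$.
\begin{enumerate}
\item For $A\ge sa$ we have $D\binom{A-sa+j}{j}\le h_Y(A)\le D\binom{A+j}{j}$.
\item If $j=1$, then the sum of the geometric genera of the components of $Y_{\kbar}$, plus the number of singular points of $Y_{\kbar}$, is at most $saD$.
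\end{enumerate}
\end{lem}

\begin{proof}
We may assume $k=\kbar$. The upper bound in (1) is Chardin's theorem \cite{Chardin}. For the lower bound, choose general linear forms $u_1,\dots,u_j$. The geometric generic fiber of $u\colon Y\to\bba^j$ consists of $D$ distinct points, which are isolated zeros of polynomials of degree at most $a$. By Lemma \ref{lem:interp}, some $D$ monomials of degree at most $sa$ are linearly independent on $Y$ over $k(u)$. Multiply them by all monomials in $u$ of degree at most $A-sa$.

For (2), let $e\le D$ be the number of components, $\gamma$ the sum of their genera, and $\delta$ the total delta invariant of the projective closure. Then $h_Y(A)=DA+e-\gamma-\delta$ for large $A$. By (1), $\gamma+\delta\le saD+e-D\le saD$.
\end{proof}

By a \emph{pencil} on a surface we mean a subfield of the function field which has transcendence degree one and is algebraically closed in it. The \emph{genus} of the pencil is the genus of the generic fiber.

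\begin{lem}\label{lem:surface}
There is an absolute constant $C_0$ with the following property. Let $\Gamma$ be a finite group of birational automorphisms of a surface over an algebraically closed field of characteristic zero. Then $\Gamma$ has a subgroup $N$ of index at most $C_0$ which either preserves every pencil of genus at most one, or is nilpotent of class at most two.
\end{lem}

\begin{proof}
We go through the classification of surfaces. A surface of general type has no such pencil. A surface of Kodaira dimension one, or one ruled over a curve of genus at least two, has exactly one. For a rational surface, $\Gamma$ has an abelian subgroup of bounded index by Serre \cite[Theorem 5.3]{Serre}.

Suppose the Kodaira dimension is zero. Then $\Gamma$ acts regularly on the minimal model, whose lattice of numerical divisor classes has rank at most $20$. By Minkowski's bound for finite subgroups of $\mathrm{GL}_r(\bbz)$, the kernel $N$ of the action on this lattice has bounded index. There are no pencils of genus zero. After resolving a pencil of genus one, its general fiber $F$ has intersection number zero with the canonical class, so it misses every exceptional curve. Hence the pencil is a fibration of the minimal model. For $g\in N$ we have $gF\cdot F=F^2=0$, so $g$ preserves it.

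Finally, suppose the surface is ruled over a curve $E$ of genus one. The ruling is preserved, and a subgroup $\Gamma_1$ of index at most $6$ acts on $E$ by translations. The kernel $\Gamma_0$ of this action is a finite subgroup of $\mathrm{PGL}_2$ over the function field of $E$. If $|\Gamma_0|\le60$, let $N$ be its centralizer in $\Gamma_1$. Otherwise $\Gamma_0$ is cyclic or dihedral, and its largest cyclic subgroup $Z$ is characteristic and is its own centralizer in $\Gamma_0$. Conjugation by $\Gamma_1$ preserves the invariant $\operatorname{tr}^2/\det$ of a generator of $Z$, because that invariant is a constant. So $\Gamma_1$ acts on $Z$ through $\pm1$, and we let $N$ be the centralizer of $Z$ in $\Gamma_1$. In both cases $N$ has bounded index, $N\cap\Gamma_0$ is central in $N$, and the quotient is abelian.
\end{proof}

\section{Discriminants and spanning monomials}\label{sec:span}

\begin{notation}
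Let $K=k(\alpha)$ be primitive of degree $n$. We denote the conjugates of $\alpha$ by $x_i$, for $i\in\Omega=\{1,\dots,n\}$, with $x_1=\alpha$ and $g(x_i)=x_{gi}$ for $g\in G$. Put
\[
\lambda=\log_2|G|.
\]
For $S\subset\Omega$ we write $x_S=(x_i)_{i\in S}$. We also regard this as a closed point of $\bba^S_k$, and drop the subscript when it is clear. A \emph{base} is a set $S$ with $k(x_S)=L$. There is a base with at most $\lambda$ elements.

A \emph{relation} on $S$ is a polynomial in $k[X_i:i\in S]$ which vanishes at $x_S$. We let $V(S,a)\subset\bba^S_k$ be the zero set of all relations on $S$ of degree at most $a$. The sum of the partial degrees of a polynomial $f$ is denoted $\|f\|$. Through section \ref{sec:alt}, implied constants are absolute, and $n$ exceeds a suitable absolute constant.
\end{notation}

\begin{remark}\label{rem:min}
If $f$ is a nonzero relation on $S$ of least degree and $X_i$ occurs in $f$, then $\partial f/\partial X_i$ does not vanish at $x$, since it is nonzero and has smaller degree.
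\end{remark}

\begin{defn}
The \emph{span} $\sigma(\alpha)$ is the least value of $r_1+\dots+r_n$ for which the monomials $\prod_i x_i^{e_i}$ with $0\le e_i\le r_i$ span $L$ as a vector space over $k$.
\end{defn}

Theorem \ref{th:main} is an immediate consequence of the next two statements.

\begin{thm}\label{th:span}
There are absolute constants $c>0$ and $n_0$ such that, over any field $k$ of characteristic zero, every primitive extension $k(\alpha)/k$ of degree $n\ge n_0$ is exceptional or satisfies $2\sigma(\alpha)\le n^{1-c}$.
\end{thm}

\begin{prop}\label{prop:disc}
If $k$ is a number field, then $\rd(L/k)\le|G|\,H(\alpha)^{2\sigma(\alpha)}$.
\end{prop}

\begin{proof}
We follow Silverman \cite{Silverman}. Let $N=|G|$, let the $r_i$ realize the span, and choose a basis $\mu_1,\dots,\mu_N$ of $L/k$ among the corresponding monomials. Then $\delta=\det(g\mu_l)^2$ lies in $k^\times$. For a place $v$ of $k$, extended in any way to $L$, put
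\[
B_v=\prod_{g\in G}\prod_i\max(1,|gx_i|_v)^{2r_i}.
\]
If $v$ is archimedean, Hadamard's inequality gives $|\delta|_v\le N^NB_v$. If $v$ is finite, choose $b\in L$ with $|b|_w=\prod_i\max(1,|x_i|_w)^{-r_i}$ for all $w\mid v$. The $b\mu_l$ are integral above $v$, so their discriminant is divisible at $v$ by the relative discriminant $\mathfrak d$. Hence $|\delta|_v\le|\mathfrak d|_vB_v$. The product formula now gives
\[
(\mathrm N\mathfrak d)^{1/[k:\bbq]}\le N^NH(\alpha)^{2N\sigma(\alpha)},
\]
and we take $N$-th roots.
\end{proof}

The proof of Theorem \ref{th:span} occupies sections \ref{sec:groups} to \ref{sec:alt}. Our bounds for the span all come from the following lemma.

\begin{lem}\label{lem:isolated}
Let $S\subset\Omega$.
\begin{enumerate}
\item If $x_S$ is an isolated zero of $|S|$ relations $f_l$ on $S$, then $k(x_S)$ is spanned by the monomials whose degree in each $x_i$ is at most $\sum_l\deg_{X_i}f_l$. If $S$ is also a base, then $\sigma(\alpha)\le\sum_l\|f_l\|$.
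\item If $S$ is a base and $x_S$ is isolated in $V(S,a)$, then $\sigma(\alpha)\le|S|^2a$.
\end{enumerate}
\end{lem}

\begin{proof}
The algebra $k(x_S)\otimes_k\kbar$ is the algebra of functions on the conjugates of $x_S$, all of which are isolated zeros. Apply Lemma \ref{lem:interp}.
\end{proof}

\section{Primitive groups: Small orbits and relations}\label{sec:groups}

We quote two results on primitive groups and one on configurations of vectors.

\begin{thm}[Mar\'oti \cite{Maroti}]\label{th:maroti}
A primitive group $G$ of degree $n>24$ has order less than $n^{1+\log_2n}$, unless $A_m^r\le G\le S_m\wr S_r$ in the product action on $r$-tuples of $b$-subsets of an $m$-set, with $n=\binom mb^r$ and $b\le m/2$.
\end{thm}

\begin{thm}[Liebeck \cite{Liebeck}]\label{th:liebeck}
An almost simple primitive group of degree $n$ has order less than $n^9$, unless its socle is alternating and acts on subsets or uniform partitions, or is classical and has a subspace action.
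\end{thm}

Here a subspace action is an action on an orbit of subspaces of the natural module, on pairs of subspaces of complementary dimensions (for linear groups), or on the quadratic forms of one type with a given polarization (for symplectic groups in characteristic two). See \cite{KL} for these actions and their degrees.

\begin{thm}[Geelen and Kroeker \cite{GK}]\label{th:SG}
Let $t\ge2$. If a finite set of nonzero, pairwise non-proportional complex vectors has rank at least $4^{t-1}$, then it contains $t$ independent vectors whose linear span contains no other vector of the set.
\end{thm}

The earlier bounds of Barak, Dvir, Wigderson, and Yehudayoff \cite{BDWY} would serve equally well. Theorem \ref{th:SG} holds over every field of characteristic zero, since finitely generated such fields embed in $\bbc$.

\begin{defn}
A set of $t$ points of $\Omega$ is \emph{thin} if its $G$-orbit, as an ordered tuple, has at most $n^{t-1/10}$ elements.
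\end{defn}

\begin{lem}\label{lem:thin}
There is an absolute constant $t_0$ such that every primitive group $G$ of large degree $n$, other than $A_n$ and $S_n$, has one of the following properties.
\begin{enumerate}[\rm(a)]
\item Every set of $t_0$ points is thin.
\item Some set of two points is thin.
\item Every set of six points lies in a thin set of seven points.
\end{enumerate}
\end{lem}

\begin{proof}
Property (a) holds if $|G|\le n^{t_0-1}$. For (b) it suffices to find a nonempty $G$-invariant graph on $\Omega$ of valency at most $n^{9/10}$. Such a graph exists if $G$ contains a nonempty conjugation-invariant set of at most $n^{9/10}$ non-identity elements, closed under inversion: join each point to its other images under this set.

By the O'Nan--Scott theorem \cite[Chapter 4]{DM}, $G$ is affine, preserves a product structure, is of diagonal type, or is almost simple.

If $G$ is affine, the affine span of six points over the prime field contains a seventh, as $6$ is not a prime power. The orbit of the seven points has at most $n^6$ elements, so (c) holds. If $G$ preserves a structure $\Omega=\Omega_0^r$ with $r\ge2$, the Hamming graph has valency at most $\sqrt n\log_2n$, so (b) holds. Suppose $G$ is of diagonal type, with socle $T^r$ and $n=|T|^{r-1}$. If $r=2$, then (a) holds, because $T$ is $2$-generated and so $|\operatorname{Aut}T|\le n^2$. If $r\ge3$, the union of the simple factors has at most $r|T|\le n^{9/10}$ elements, giving (b).

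It remains to treat the exceptions in Theorem \ref{th:liebeck}. For $A_m$ on $b$-subsets with $2\le b\le m/2$, the Johnson graph has valency $b(m-b)\le n^{9/10}$. For $A_m$ on partitions, $n$ is exponentially large in $m$ and we use the $3$-cycles. Both cases give (b).

Now let the socle be classical, with natural module of dimension $d$ over $\bbf_q$. We have $|G|\le q^{d^2+O(1)}$ and $n\ge\sqrt q$, so (a) holds for bounded $d$. Assume that $d$ is large. By duality, we may assume that the subspaces, or the smaller members of the pairs, have dimension $b\le d/2$. The degree formulas give
\[
n\ge q^{\,b(2d-3b-1)/2-O(1)}\ \text{ for subspaces},\qquad n\ge q^{\,b(2d-3b)}\ \text{ for pairs}.
\]

\emph{Subspaces with $b\ge3$, and pairs with $b\ge2$.} Here $n\ge q^{5d/2}$. The long root elements (transvections, or Siegel transformations in the orthogonal case) form a conjugation-invariant set. Each is specified by two vectors, or a vector and a linear form, so there are at most $q^{2d}\le n^{4/5}$ of them. Thus (b) holds.

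\emph{Subspaces with $b=2$, and pairs with $b=1$.} Here $n\ge q^{2d-O(1)}>q^d$. Join two subspaces if they share a nonzero vector, and two pairs if they share a member. The graph is nonempty by the pigeonhole principle and has valency at most $q^{d+2}$. Thus (b) holds.

\emph{Subspaces with $b=1$.} By Witt's theorem, $\Omega$ consists of the points spanned by the nonzero solutions of an equation $Q(v)=\text{const}$, where $Q$ is a quadratic form over $\bbf_{q_0}$. Here $q_0=\sqrt q$ in the unitary case, $q_0=q$ otherwise, and $Q=0$ in the linear and symplectic cases. Represent six points by solutions $v_1,\dots,v_6$. If these are dependent over $\bbf_q$, add any seventh point. If they are independent, Warning's second theorem gives at least $q_0^4$ solutions in their $\bbf_{q_0}$-span. These yield at least $(q_0^4-1)/(q_0-1)>6$ points, and we add a new one. In either case, one of the seven points lies in the span of the others. Their orbit therefore has at most $n^6q^6$ elements. Since $n\ge q^{d-O(1)}$, (c) holds.

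\emph{Quadratic forms.} The forms with a given polarization make up an affine space over $\bbf_2$ on which $G$ acts affinely. In it, $\Omega$ is defined by the Arf invariant, a polynomial of degree two. If six points are affinely dependent, add any seventh. Otherwise their affine span contains at least $2^3$ points of $\Omega$ by Warning's theorem, and we add a new one. The orbit has at most $n^6$ elements, so (c) holds.
\end{proof}

\begin{notation}
Put $J=\max(t_0,4^5)$. For $0\le r\le J$ define
\[
\eta_r=\frac1{20J\,(4J)^r},\qquad a_r=\lceil n^{1-\eta_r}\rceil,\qquad s_r=10^r\lceil2\lambda^2\rceil.
\]
Let $c_0=\eta_J/10$. Until the end of section \ref{sec:curve} we assume that
\begin{equation}\label{eq:small}
\lambda\le n^{c_0}.
\end{equation}
\end{notation}

\begin{prop}\label{prop:bounded}
There are sets $B\subset S_0\subset\Omega$, with $|S_0|\le s_0$, such that:
\begin{enumerate}
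\item for each $i\notin B$ there is a relation $f_i$ on $B\cup\{i\}$, of degree at most $a_0$, for which $\partial f_i/\partial X_i$ does not vanish at $x$;
\item $V(S_0,a_0)$ has dimension at most $J$ at $x$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $B$ be maximal among the sets carrying no nonzero relation of degree at most $a_0$. In $\lfloor\lambda\rfloor+1\le a_0$ variables there are more than $|G|$ square-free monomials, so $|B|\le\lambda$. Maximality and Remark \ref{rem:min} give (1).

Let $W$ be the quotient of $L^\Omega$ by the span of the gradients $\nabla f(x)$, where $f$ runs over the relations of degree at most $a_0$ in at most $\lambda+1$ of the variables. Let $w_i\in W$ be the image of the $i$-th basis vector. The group $G$ acts semilinearly on $W$, with $gw_i=w_{gi}$. We claim that $\dim W\le J$.

A thin set of $t\le J$ points carries a nonzero relation of degree at most $a_0$, because
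\[
\binom{a_0+t}{t}\ge \frac{n^{t-1/20}}{J!}>n^{t-1/10}.
\]
As $J\le\log_2n\le\lambda$, Remark \ref{rem:min} shows that the corresponding $w_i$ are dependent. If some $w_i$ is zero, or two of them are proportional, then $\dim W\le1$ by primitivity. Assume that this is not so. Then case (b) of Lemma \ref{lem:thin} cannot occur. In case (a) we have $\dim W<t_0$. In case (c), the span of any six independent $w_i$ contains a seventh, so $\dim W<4^5$ by Theorem \ref{th:SG}. This proves the claim.

The quotient of $L^\Omega$ by the $\nabla f_i(x)$ with $i\notin B$ has dimension $|B|$. Hence at most $\lambda$ further relations are needed to present $W$. Let $S_0$ consist of $B$ and the variables in these relations, so that $|S_0|\le\lambda+\lambda(\lambda+1)\le s_0$. The quotient of $L^{S_0}$ by their gradients and by the $\nabla f_i(x)$ with $i\in S_0\setminus B$ is isomorphic to $W$. This bounds the tangent space of $V(S_0,a_0)$ at $x$, and (2) follows.
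\end{proof}

\section{Span calculations: The variety of relations}\label{sec:variety}

Suppose $gB\subset S\subset S'$ for some $g\in G$, and let $a\ge a_0$. By Proposition \ref{prop:bounded}(1),
\begin{equation}\label{eq:fiber}
\text{$x$ is isolated in its fiber under the projection $V(S',a)\to V(S,a)$.}
\end{equation}
In particular, the dimension at $x$ does not increase when $S$ is enlarged. Define
\[
j_r=\min\{\dim_xV(S,a_r): B\subset S,\ |S|\le s_r\},
\]
so that $J\ge j_0\ge j_1\ge\dots\ge j_J\ge0$.

If $j_J=0$, take a set attaining the minimum and add a base to it. Lemma \ref{lem:isolated}(2) and \eqref{eq:small} then give
\begin{equation}\label{eq:done}
\sigma(\alpha)\le(s_J+\lambda)^2a_J\le n^{1-\eta_J/2}.
\end{equation}
In this section and the next we assume that $j_J\ge1$, and we show that $K/k$ is exceptional.

\begin{notation}
Choose $r<J$ with $j_r=j_{r+1}$, and call this common value $j$. Let $S_*$ attain the minimum defining $j_r$. Put
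\[
a=a_r,\qquad A=a_{r+1},\qquad s=s_{r+1},\qquad \Theta=\frac{(A/2)^j}{j!\,n^{j-1}}.
\]
A set $S$ is \emph{admissible} if $|S|\le s$ and $S$ contains $gS_*$ for some $g\in G$.
\end{notation}

For admissible $S$, both $V(S,a)$ and its subvariety $V(S,A)$ have dimension exactly $j$ at $x$. Moreover $\Theta\gg n^{1-\eta_r/4}$ and $sa\ll n^{1-4\eta_r/5}$, so
\begin{equation}\label{eq:sizes}
100J\,sa<\Theta\le A\le n,\qquad \Theta\ge n^{1-1/(2J)}.
\end{equation}

\begin{lem}\label{lem:Y}
Let $S$ be admissible. Then $V(S,A)$ has a unique $k$-irreducible component $Y_S$ of dimension $j$ through $x$. It is also a component of $V(S,a)$, and
\begin{equation}\label{eq:density}
|G|\ge\Theta\,n^{j-1}\deg Y_S.
\end{equation}
If $S\subset S'$ are admissible, the projection maps $Y_{S'}$ dominantly to $Y_S$.
\end{lem}

\begin{proof}
Any such component is a component of $V(S,a)$, by dimension. Suppose that $Y\ne Y'$ are two of them, with $\deg Y\le\deg Y'$. By \eqref{eq:sizes} we have $(1-sa/A)^j>1/2$, so Lemma \ref{lem:hilbert} gives
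\[
h_{Y\cup Y'}(A)\ge2\deg Y\binom{A-sa+j}{j}>\deg Y\binom{A+j}{j}\ge h_Y(A).
\]
Thus some polynomial over $k$ of degree at most $A$ vanishes on $Y$ but not on $Y'$. It is a relation, since $x\in Y$. This contradicts $Y'\subset V(S,A)$.

Every relation of degree at most $A$ vanishes on $Y_S$, so $h_{Y_S}(A)\le[k(x_S):k]\le|G|$. Lemma \ref{lem:hilbert} gives $h_{Y_S}(A)\ge\deg Y_S\,(A/2)^j/j!$, which proves \eqref{eq:density}. Finally, the closure of the image of $Y_{S'}$ is irreducible, contains $x$, and lies in $V(S,A)$. It has dimension $j$ by \eqref{eq:fiber}, so it equals $Y_S$.
\end{proof}

The varieties $Y_S$ fit together into a single function field with an action of $G$.

\begin{prop}\label{prop:F}
There are a base $S_1\supset S_*$ with $|S_1|\le2s_r$, and a field $F=k(\xi_i:i\in\Omega)$ with the $\xi_i$ distinct, such that:
\begin{enumerate}
\item for every admissible $S\supset S_1$, $F$ is the function field of $Y_S$, and the $\xi_i$ with $i\in S$ are the coordinate functions;
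\item $G$ acts on $F$ by $k$-automorphisms, with $g\xi_i=\xi_{gi}$.
\end{enumerate}
\end{prop}

\begin{proof}
Start with the union of $S_*$ and a base of at most $\lambda$ elements. Add one point at a time for as long as some point enlarges the function field $k(Y_S)$. Each step at least doubles $[k(Y_S):k(Y_{S_*})]$, which is at most $\deg Y_S\le|G|$. The process therefore stops after at most $\lambda$ steps, at a set $S_1$ with $|S_1|\le s_r+2\lambda\le2s_r$.

Put $F=k(Y_{S_1})$. For every $i$ the projection identifies $k(Y_{S_1\cup\{i\}})$ with $F$, and we let $\xi_i\in F$ be the $i$-th coordinate. For admissible $S\supset S_1$, the field $k(Y_S)$ is generated by these subfields, which gives (1). The $\xi_i$ are distinct because the $x_i$ are.

Let $g\in G$ and $S=S_1\cup\{i\}$. Renaming $X_h$ as $X_{gh}$ carries the relations on $S$ to those on $gS$. It therefore carries the closed point $x_S$ to $x_{gS}$, and $Y_S$ to $Y_{gS}$. The set $S_1\cup gS$ is admissible, so by (1) and Lemma \ref{lem:Y}, the polynomials vanishing at $\xi_{gS}$ are exactly those vanishing on $Y_{gS}$. Hence $\xi_h\mapsto\xi_{gh}$ for $h\in S$ defines a $k$-embedding $F\to F$. It is determined by its values for $h\in S_1$, so it does not depend on $i$. This proves (2).
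\end{proof}

\section{Span calculations: Reduction to Chebyshev and Latt\`es type}\label{sec:curve}

\begin{notation}
For $U\subset\Omega$, let $E_U$ be the algebraic closure of $k(\xi_U)$ in $F$. Let $G[U]$ be the subgroup of $G$ fixing $E_U$ pointwise, and let $\cl(U)=\{i:\xi_i\in E_U\}$. We call $U$ \emph{independent} if $\xi_U$ is algebraically independent over $k$. A \emph{hyperplane} is the closure of an independent set of $j-1$ points.
\end{notation}

\begin{lem}\label{lem:fiber}
If $\Pi$ is a hyperplane, then the function field $F/E_\Pi$ has genus at most one. The group $G[\Pi]$ fixes $\Pi$ pointwise, and each of its orbits outside $\Pi$ has at least $\Theta$ elements.
\end{lem}

\begin{proof}
Write $\Pi=\cl(U)$ with $U$ independent, and take $i\notin\Pi$. Let $S=S_1\cup U\cup\{i\}$, $D=\deg Y_S$, and $e=[E_\Pi:k(\xi_U)]$. The generic fiber of $Y_S\to\bba^U$ is a curve of degree at most $D$. It is a component of the generic fiber of $V(S,a)$, and it has $e$ geometric components, each of the same genus $\gamma$ as $F/E_\Pi$. Lemma \ref{lem:hilbert}(2) gives $\gamma\le saD/e$.

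By \eqref{eq:density}, the pointwise stabilizer of $U$ has order at least $|G|/n^{j-1}\ge\Theta D$. It acts on $E_\Pi$ over $k(\xi_U)$ with kernel $G[\Pi]$. Therefore
\[
|G[\Pi]|\ge\Theta D/e>84\gamma,
\]
and Hurwitz's bound on automorphisms forces $\gamma\le1$. The stabilizer of $i$ in $G[\Pi]$ has order at most
\[
[F:E_\Pi(\xi_i)]=[F:k(\xi_U,\xi_i)]/e\le D/e.
\]
So the orbit of $i$ has at least $\Theta$ elements.
\end{proof}

\begin{lem}\label{lem:orbits}
Suppose $j\ge2$, and let $U$ be an independent set of $j-2$ points. Then every orbit of $G[U]$ on the hyperplanes containing $U$ has at most $2C_0^2n/\Theta$ elements.
\end{lem}

\begin{proof}
After extending scalars to the algebraic closure of $E_U$, the field $F$ becomes the function field of a surface on which $G[U]$ acts faithfully. By Lemma \ref{lem:fiber}, the hyperplanes containing $U$ give distinct pencils of genus at most one. Let $N\le G[U]$ be as in Lemma \ref{lem:surface}. It suffices to bound each $N$-orbit by $2C_0n/\Theta$. This is trivial if $N$ preserves the pencils, so assume that $N$ has class at most two. Let $Z$ be its center.

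For a hyperplane $\Pi\supset U$, put $N_\Pi=N\cap G[\Pi]$. Its orbits outside $\Pi$ have at least $\Theta/C_0>1$ elements, so $\Pi$ is exactly its fixed set. It follows that $Z$ preserves every such hyperplane. For $g\in N$ we have
\[
N_\Pi\subset Z\cdot gN_\Pi g^{-1}=Z\cdot N_{g\Pi},
\]
so $N_\Pi$ preserves $g\Pi$. If $g\Pi\ne\Pi$, the nonempty set $g\Pi\setminus\Pi$ therefore has at least $\Theta/C_0$ elements. Distinct hyperplanes containing $U$ meet exactly in $\cl(U)$, so these sets are disjoint for distinct $g\Pi$. The $N$-orbit of $\Pi$ thus has at most $1+C_0n/\Theta$ elements.
\end{proof}

\begin{prop}\label{prop:j1}
We have $j=1$.
\end{prop}

\begin{proof}
Suppose $j\ge2$. By transitivity, no $\xi_i$ is algebraic over $k$. The sets $\cl(\{i\})$ then form a $G$-invariant partition of $\Omega$ with more than one part. By primitivity they are singletons.

Choose independent points $i_1,\dots,i_j$, and let $\Pi_l$ be the closure of all of them except $i_l$. For $l\ge2$, apply Lemma \ref{lem:orbits} to the set $U$ obtained by omitting $i_1$ and $i_l$. Since $G[\Pi_1]\subset G[U]$, the $G[\Pi_1]$-orbit of $\Pi_l$ has at most $2C_0^2n/\Theta$ elements. Now
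\[
\Pi_2\cap\dots\cap\Pi_j=\cl(\{i_1\})=\{i_1\}.
\]
By \eqref{eq:sizes}, the orbit of $i_1$ under $G[\Pi_1]$ has at most $(2C_0^2n/\Theta)^{j-1}\ll\sqrt n$ elements. By Lemma \ref{lem:fiber} it has at least $\Theta$ elements, a contradiction.
\end{proof}

We can now identify the field $K$.

\begin{prop}\label{prop:identify}
The extension $K/k$ belongs to family {\rm(4)} or {\rm(5)} of Definition \ref{def:exc}.
\end{prop}

\begin{proof}
Let $S=S_1\cup\{i\}$. Since $S$ is a base, $x_S$ has $|G|>sa\deg Y_S$ conjugates. By Lemma \ref{lem:hilbert}(2), it is a smooth point of the curve $Y_S$. Its local ring is a discrete valuation ring of $F$ dominating the one for $S_1$, so all these rings are the same ring $R$. Thus $R$ is the localization of $k[\xi_\Omega]$ at the kernel of the equivariant map $\xi_i\mapsto x_i$. In particular, $R$ is stable under $G$, and $G$ acts in the given way on its residue field $L$.

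Let $E=E_\varnothing$ be the field of constants of $F$. It embeds equivariantly in $L$. By Lemma \ref{lem:fiber}, $F/E$ has genus at most one, and the normal subgroup $N=G[\varnothing]$ is nontrivial. Hence $N$ is transitive, and $|N|\ge n>60$.

Suppose the genus is one. The elements of $N$ acting geometrically by translations form a nontrivial abelian normal subgroup of $G$ of rank at most two. By primitivity it is elementary abelian and regular, so $n$ is a prime or the square of a prime. Let $G_1$ be the stabilizer of $1$. The place $R$ has decomposition group $G$ and trivial inertia. The place of $F^G$ below it therefore has residue field $k$, and the unique place of $F^{G_1}$ above that one has residue field $K$. The curve with function field $F^G$ has a rational point, so it is geometrically irreducible. Since $N$ is transitive and faithful, the curve with function field $F^{G_1}$ is geometrically irreducible too, and the geometric Galois closure of the cover is $F\otimes_E\kbar$. So $K$ is of Latt\`es type.

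Suppose the genus is zero. Then $N$ is cyclic or dihedral, and its largest cyclic subgroup $P$ is normal in $G$. By primitivity $P$ is regular and $n=\ell$ is prime. Write $F\otimes_E\kbar=\kbar(z)$, with $v(z)=\psi(v)z$ for $v\in P$ and an isomorphism $\psi\colon P\to\mu_\ell$. Let $\tau\in\Gal(\kbar/k)$ have image $g\in G$. The automorphism $g\otimes\tau$ normalizes $P$, so it sends $z$ to a constant multiple of $z^{\epsilon(\tau)}$ with $\epsilon(\tau)=\pm1$. It follows that
\[
\psi(gvg^{-1})=\tau(\psi(v))^{\epsilon(\tau)}.
\]
Thus $\epsilon$ is a character, and $P$ is isomorphic as a Galois module to $\bbt[\ell]$, where $\bbt$ is the twist of $\mathbb G_m$ by $\epsilon$. The Galois set $\Omega$ is a torsor under $\bbt[\ell]$. As $H^1(k,\bbt)$ is killed by $2$, the Kummer sequence shows that $\Omega$ is isomorphic to $\{y\in\bbt(\kbar):y^\ell=u\}$ for some $u\in\bbt(k)$.

Let $y$ correspond to $1\in\Omega$. The function $y+y^{-1}$ on $\bbt$ is defined over $k$. Hence $\theta=y+y^{-1}$ lies in $K$, and $T_\ell(\theta)=u+u^{-1}$ lies in $k$. Since $\theta$ has at least $\ell/2$ conjugates and $K/k$ is primitive, $K=k(\theta)$.
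\end{proof}

\section{Span calculations: Large alternating groups}\label{sec:alt}

We now drop assumption \eqref{eq:small}, and with it the notation of the last two sections.

\begin{prop}\label{prop:alt}
If $\lambda>n^{c_0}$ and $K/k$ is not exceptional, then $\sigma(\alpha)\ll n^{5/6}\log n$.
\end{prop}

\begin{proof}
By Theorem \ref{th:maroti}, $A_m^r\le G\le S_m\wr S_r$ and $n=\binom mb^r\ge(m/b)^{br}$. In particular $br\le\log_2n$. From $\lambda>n^{c_0}$ we get $m\ge n^{c_0/2}$, and hence $br\ll1$. The cases $br\le2$ are families (1)--(3), so $br\ge3$. Therefore
\[
m\ll n^{1/3},\qquad\lambda\ll m\log m.
\]
Join two points of $\Omega$ if one is obtained from the other by changing one element of one of the $r$ subsets. This graph is connected, has diameter at most $br$, and has valency $d\ll m$. Its oriented edges form one $G$-orbit. Let $\Phi(X,Y)$ be a nonzero relation of least degree on an oriented edge; it is then a relation on every oriented edge. It is irreducible over $k$, and counting monomials shows that its degree $a$ is at most $\sqrt{2nd}<n$. So both variables occur in $\Phi$. By Remark \ref{rem:min}, both partial derivatives are nonzero at $x$. We prove two bounds for the span, suited to large and to small $a$.

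\emph{First bound.} The polynomials of degree at most $a+\lfloor nd/a\rfloor$ span a space of dimension greater than $nd$ modulo $\Phi$. Hence an edge carries a second relation of at most this degree which is prime to $\Phi$, and Lemma \ref{lem:isolated}(1) applies to the edge. Now adjoin the other $x_i$, each adjacent to an earlier one. Every step has degree at most $d$, and at most $\lambda$ steps are nontrivial. This gives
\begin{equation}\label{eq:first}
\sigma(\alpha)\le4a+2nd/a+d\lambda.
\end{equation}

\emph{Second bound.} We claim that
\begin{equation}\label{eq:second}
\sigma(\alpha)\ll a\lambda.
\end{equation}
Choose a spanning tree of shortest paths from the vertex $1$. The equations $\Phi=0$ along its edges define a subscheme of $\bba_k^\Omega$ which is a smooth curve at $x$, \'etale there over the $X_1$-line. Let $Y$ be its component through $x$, with function field $F$ and coordinates $\xi_i$. Number the vertices so that each comes after its parent. Every step of the tower
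\[
k(\xi_1)\subset k(\xi_1,\xi_2)\subset\dots\subset F
\]
has degree at most $a$. Put $D=[F:k(\xi_1)]$ and $A=\lceil84a\lambda\rceil$.

It is enough to find a relation $f$ in at most $\lambda+1$ variables with $\|f\|\ll a\lambda$ and $f(\xi)\ne0$. Indeed, these variables and a base lie in a subtree $S$ containing $1$, with $|S|\ll\lambda$. Then $x_S$ is an isolated zero of $f$ and the $|S|-1$ equations of the subtree, and \eqref{eq:second} follows from Lemma \ref{lem:isolated}(1).

Suppose $D\ge|G|/A$. Go up the tower until its degree first reaches $|G|/A$. This takes at most $\lambda$ nontrivial steps. Multiply the resulting monomial basis by $1,\xi_1,\dots,\xi_1^A$. We obtain more than $|G|$ monomials which are linearly independent over $k$ in $F$. Some nonzero combination $f$ vanishes at $x$, and $\|f\|\le A+a\lambda$, as required. If $\Phi(\xi_h,\xi_i)\ne0$ for some oriented edge of the graph, we may take $f=\Phi(X_h,X_i)$.

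It remains to exclude the case that $D<|G|/A$ and all edge equations vanish on $Y$. Then $Y$ is the only component through $x$ of their zero set. So $G$ preserves $Y$ and acts faithfully on $F$, with $g\xi_i=\xi_{gi}$. Let $E$ be the field of constants of $F$, and let $\overline F=F\otimes_E\kbar$. Every $\xi_i$ has the same degree $\overline D=D/[E:k]$ on $\overline F$. Hence $\xi_1,\dots,\xi_l$ all have the same degree $D_l$ on the subfield $\kbar(\xi_1,\dots,\xi_l)$. Let $\gamma_l$ be the genus of this subfield, and let $e_l=D_l/D_{l-1}\le a$. The Castelnuovo--Severi inequality gives
\[
\gamma_l\le e_l\gamma_{l-1}+(e_l-1)(D_l-1),\qquad\text{so}\qquad \frac{\gamma_l}{D_l}\le\frac{\gamma_{l-1}}{D_{l-1}}+e_l-1.
\]
At most $\lambda$ of the $e_l$ exceed $1$, so $\gamma_n\le a\lambda\overline D$. The kernel $N$ of the action of $G$ on $E$ has order at least $|G|/[E:k]>A\overline D\ge84\gamma_n$. By Hurwitz's bound, $\gamma_n\le1$. But $N$ is a nontrivial normal subgroup of $G$, so it contains $A_m^r$. For large $m$ this group cannot act faithfully on a curve of genus at most one. This proves \eqref{eq:second}.

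To finish, use \eqref{eq:second} if $a\le\sqrt n$, and \eqref{eq:first} otherwise.
\end{proof}

We return to the proof of the main results.

\begin{proof}[Proof of Theorems \ref{th:span} and \ref{th:main}]
Suppose that $K/k$ is not exceptional. If $\lambda\le n^{c_0}$, then Proposition \ref{prop:identify} rules out $j_J\ge1$, so \eqref{eq:done} holds. Otherwise Proposition \ref{prop:alt} applies. In both cases $2\sigma(\alpha)\le n^{1-c}$ for large $n$, with $c=\eta_J/4$. Theorem \ref{th:main} now follows from Proposition \ref{prop:disc}.
\end{proof}

\section{Index and monogenic number fields}\label{sec:index}

We take $n_0$ large enough that $n^{1-c}<n/2-1$ for all $n\ge n_0$. The first consequence says that a primitive field with even one large ramified prime is exceptional.

\begin{cor}\label{cor:ram}
Let $K=\bbq(\alpha)$ be primitive of degree $n\ge n_0$ and not exceptional. Then
\[
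\prod_{p\mid\Delta(K)}p\le|G|^2M(\alpha)^{2/n^c}.
\]
If $\alpha$ is integral with minimal polynomial $f$, then
\[
\ind(f)^2\ge\frac{|D(f)|}{|G|^nM(\alpha)^{n^{1-c}}}.
\]
\end{cor}

\begin{proof}
Since $L/\bbq$ is Galois, each ramified prime $p$ contributes a factor of at least $p^{1/2}$ to $\rd(L/\bbq)$. Apply Theorem \ref{th:main} and \eqref{eq:index}.
\end{proof}

Next we give a converse to Gassert's construction. For fixed $\ell$ and large $|t|$, the roots of $T_\ell(x)-t$ satisfy the separation hypothesis below with a fixed $\delta$.

\begin{cor}\label{cor:mono}
Fix $n\ge n_0$ and $\delta>0$. Consider the monic irreducible $f\in\bbz[x]$ of degree $n$ with primitive Galois group whose roots satisfy
\[
|x_h-x_i|\ge\delta\max(1,|x_h|,|x_i|)\qquad(h\ne i).
\]
All but finitely many of those with $\ind(f)=1$, or more generally with $\ind(f)\le M(\alpha)^{n/4}$, define exceptional fields. If the Galois group is solvable, these fields are Chebyshev radical extensions or are of Latt\`es type.
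\end{cor}

\begin{proof}
The separation gives $|D(f)|\ge\delta^{n(n-1)}M(\alpha)^{n-1}$, so $|\Delta(K)|\ge\delta^{n(n-1)}M(\alpha)^{n/2-1}$. If $K$ is not exceptional, Theorem \ref{th:main} bounds $M(\alpha)$ in terms of $n$ and $\delta$.
\end{proof}

\begin{remark}
The proof uses the separation only to bound $|D(f)|$ from below. Our results do not exclude monogenic fields outside the five families whose discriminant is abnormally small compared with the height of the generator.
\end{remark}

The theorem also constrains fields which are not primitive.

\begin{cor}\label{cor:imprim}
Let $K=\bbq(\alpha)$ be any number field of degree $n$. Suppose $K$ contains a primitive field $K_1$ of degree $n_1\ge n_0$ which is not exceptional. Then $|\Delta(K)|\le C(n)M(\alpha)^{3n/n_1^c}$, where $C(n)$ depends only on $n$.
\end{cor}

\begin{proof}
Put $d=n/n_1$. Some coefficient $\beta$ of the minimal polynomial of $\alpha$ over $K_1$ is irrational, so it generates $K_1$. It satisfies $H(\beta)\le(2H(\alpha))^d$. Theorem \ref{th:main} gives $\rd(K_1/\bbq)\le n_1!\,(2H(\alpha))^{n/n_1^c}$, and Silverman's inequality \cite{Silverman} gives $\rd(K/K_1)\le d\,H(\alpha)^{2d-2}$. Multiply these bounds and raise to the $n$-th power.
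\end{proof}

\begin{example}\label{ex:genus0}
Let $\varphi$ be a rational function of degree $n\ge n_0$ over a number field $k$, indecomposable over $\bbc$. After enlarging $k$ and changing coordinates, assume that its arithmetic and geometric monodromy groups are the same group $G$, and that $0$ is a branch point. Let $\varphi(\alpha)=t$ with $t$ a square-free positive integer. By Hilbert's irreducibility theorem, $k(\alpha)/k$ has degree $n$ and group $G$ for almost all such $t$. Outside a fixed finite set, the primes dividing $t$ ramify in $L$ \cite{Beckmann}. So, with constants depending on $\varphi$ and $k$,
\[
\rd(L/k)\gg t^{1/2}\gg H(\alpha)^{n/2}.
\]
Hence $k(\alpha)/k$ is exceptional for large $t$. In this way Theorem \ref{th:main} recovers the possible socles of monodromy groups of indecomposable rational functions of large degree. Conversely, each of the five families is realized by rational functions of arbitrarily large degree \cite{NZ}, so none can be removed from Definition \ref{def:exc}.
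\end{example}

\begin{example}
Fix a large $m$. By \cite{BSW}, for large $X$ there are monic integer polynomials of degree $m$ with group $S_m$, roots $\beta_i\ll X$, and square-free discriminant of size $\gg X^{m(m-1)}$, the constants depending on $m$. Let $\alpha=\beta_1+\beta_2+\beta_3$. Then $\bbq(\alpha)$ is primitive of degree $n=\binom m3$ and is not exceptional, while
\[
\rd(L/\bbq)\gg H(\alpha)^{m(m-1)/2}.
\]
So the exponent in Theorem \ref{th:main} must be a positive power of $n$, and $c$ cannot exceed $1/3$.
\end{example}

\end{document}
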